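\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Period distribution of random reversible maps]
{A short derivation of the period distribution\\ of random reversible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roberts and Vivaldi that the scaled
periods of a composition of two random involutions have the limit distribution
$\cR(x)=1-e^{-x}(1+x)$. We estimate a single probability, that an orbit avoids
the fixed points of the involutions for a given time, and we obtain the
distribution from it by a shift of time. The same argument bounds the measure
of the asymmetric cycles from above and below, for all values of the parameters.
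\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the period of a typical point under a reversible
permutation. A permutation $L$ of a finite set $\Omega$ is {\it reversible\/}
when it is given as a product $L=H\circ G$ of two involutions. A cycle of $L$
is {\it symmetric\/} if $G$ maps it to itself, and {\it asymmetric\/} otherwise.
It is a classical fact that the symmetric cycles can be located by means of the
fixed points of $G$ and $H$ \cite{DeVog}.

Such permutations arise when a reversible polynomial automorphism, for instance
the area-preserving H\'enon map, is reduced modulo a large prime. Experiments
with these maps led Roberts and Vivaldi \cite{RV05} to conjecture that the
periods, suitably scaled, follow the gamma distribution
\begin{equation}\label{eq:R}
\cR(x)=1-e^{-x}(1+x)\qquad x\geq 0.
\end{equation}
The same law has since been observed for maps of rational lattices on the torus
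\cite{NRV} and for automorphisms of K3 surfaces \cite{FariaHutz}. To account for
it, Roberts and Vivaldi \cite{RV09} took $G$ and $H$ to be random, and
established the following result.

\bigskip
\noindent{\bf Theorem A.} {\sl
Let $G$ and $H$ be chosen independently and uniformly among the involutions of
an $N$-point set $\Omega$ having $g=g(N)$ and $h=h(N)$ fixed points,
respectively. Suppose that, as $N\to\infty$,
\begin{equation}\label{eq:gh}
g+h\to\infty\hskip 40pt \frac{g+h}{N}\to 0.
\end{equation}
Denote by $\cR_N(x)$ the expected fraction of the points whose period under
$H\circ G$ is less than $2xN/(g+h)$. Then $\cR_N(x)\to\cR(x)$ for every
$x\geq 0$. Furthermore, the expected fraction $\alpha$ of the points lying on
asymmetric cycles tends to zero, and indeed $\alpha\sim 1/(g+h)$.
}
\bigskip

This is theorem A of \cite{RV09}, together with the decay rate stated in
theorem 7 of that paper. The original proof enumerates the pairs of involutions
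supporting a given cycle. It treats odd symmetric, even symmetric and asymmetric
cycles separately; in each case the contribution of every period is computed and
bounded on both sides, and the bounds are summed asymptotically.

The closest later work known to us is that of Lugo \cite{Lugo}. He represents
the pair $(G,H)$ by a graph with edges of two colours, and gives the expected
number of components of each size, with asymptotics when $g=h=\sqrt{N}$ and when
$g=h$ is proportional to $N$. He also explains the exponential decay of these
numbers informally, by regarding a component as a random walk which stops on
reaching a fixed point.

We use this picture, but we start the walk at a random point of $\Omega$ and run
it in both directions. On a symmetric cycle the period is then $A+B+1$, where
$A$ and $B$ are the times needed to reach a fixed point forwards and backwards.
One product shows that $A$ is asymptotically exponential. Since $L$ preserves
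the uniform measure, the joint tail of $A$ and $B$ is the tail of $A$ at the sum
of the arguments. Hence $A$ and $B$ are asymptotically independent, and
(\ref{eq:R}) appears as the law of a sum of two exponential variables. There is
no need to count involutions, to find the probability of any individual period,
or to separate odd periods from even ones.

The tools are familiar. Revealing a random matching one pair at a time is
routine in the theory of random graphs (see \cite{EFK} for the union of two
perfect matchings). The sum of a forward and a backward time is the mechanism of
the waiting time paradox \cite[section I.4]{Feller}, and invariance of the
measure underlies the general relation between hitting and return times
\cite{HLV}. No result of the works cited is assumed below.

Theorem A is proved in section \ref{section:Walk}, where it is divided into
theorems \ref{theorem:Distribution} and \ref{theorem:Asymmetric}; the latter
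sharpens the asymptotic formula for $\alpha$ to a pair of inequalities valid for
all $N,g,h$. In section \ref{section:Remarks} we comment on the scope of the
method.

\section{Orbits of two random involutions}\label{section:Walk}

Let $0\leq g,h\leq N$, with $N-g$ and $N-h$ even. Along with $G$ and $H$, and
independently of them, we choose a uniformly distributed point
$\omega\in\Omega$; the symbol $\PP$ refers to all three choices. Let $T$ be the
minimal period of $\omega$ under $L=H\circ G$. Then $\alpha$ is the probability
that the cycle of $\omega$ is asymmetric, and, for $g+h>0$,
$$
\cR_N(x)=\PP(T<xz)\hskip 40pt z=\frac{2N}{g+h}.
$$
The conditions (\ref{eq:gh}) say that $z=o(N)$ and $z\to\infty$. Our first goal
is the following.

\begin{theorem}\label{theorem:Distribution}
If (\ref{eq:gh}) holds, then $\PP(T<xz)\to\cR(x)$ for all $x\geq 0$, and the
same is true of $\PP(T\leq xz)$.
\end{theorem}

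As in \cite{RV09}, we apply the involutions one at a time. The {\it walk\/} of
$\omega$ is the sequence
$$
\omega_{2k}=L^k(\omega)\hskip 30pt \omega_{2k+1}=G(\omega_{2k})
\hskip 30pt k\in\ZZ.
$$
Starting from $\omega_0=\omega$, it is generated by applying $G,H,G,\ldots$ in
the forward direction, and $H,G,H,\ldots$ in the backward direction. The walk
{\it pauses\/} when two consecutive terms are equal, that is, when the
involution being applied fixes the current point. The numbers of steps preceding
the first pause in the two directions are
$$
A=\min\{m\geq 0:\ \omega_{m+1}=\omega_m\}\hskip 30pt
B=\min\{m\geq 0:\ \omega_{-m-1}=\omega_{-m}\},
$$
with $\min\emptyset=\infty$. We write $A(\omega)$ and $B(\omega)$ when the
starting point matters. Interchanging $G$ and $H$ interchanges $A$ and $B$.

We need three lemmas. The first is the standard description of the cycles
(cf.~\cite{DeVog,Lugo}), and involves no randomness.

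\begin{lemma}\label{lemma:Cycles}
If the cycle of $\omega$ is symmetric, then $A$ and $B$ are finite, and the
cycle consists of the distinct points $\omega_{-B},\ldots,\omega_A$, so that
$T=A+B+1$. If it is asymmetric, then $A=B=\infty$, and the points
$\omega_0,\ldots,\omega_{2T-1}$ are distinct.
\end{lemma}

\begin{proof}
Form a graph on $\Omega$ with an edge for each 2-cycle, and a loop for each
fixed point, of $G$ and of $H$. Every vertex meets exactly one edge or loop of
each involution. So the component of $\omega$ is either a path with a loop at
each end (possibly one vertex with two loops), or a circuit of even length
without loops (possibly a double edge).

On a path, the walk proceeds in each direction until it pauses at an end, so the
path is $\omega_{-B},\ldots,\omega_A$. After a pause the walk retraces its
steps: $\omega_{A+1+r}=\omega_{A-r}$ for $r\geq 0$. These two indices have
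opposite parity, so every vertex of the path occurs with an even index, and
therefore lies on the cycle of $\omega$. The cycle is thus the whole component,
which is invariant under $G$.

On a circuit, the walk goes round without pausing. The cycle of $\omega$
consists of every second vertex, so the circuit has $2T$ vertices. The cycle
omits $G(\omega)$, and is asymmetric.
\end{proof}

For $k\geq 0$, let $D_k$ be the event that $\omega_0,\ldots,\omega_{2k+1}$ are
distinct; thus $\PP(D_0)=1-g/N$. The second lemma describes how the walk
continues.

\begin{lemma}\label{lemma:Step}
Suppose that $\PP(D_k)>0$, and put $n=N-2k$ and $q=(1-h/n)/(n-1)$. Given $D_k$,
exactly one of the following four events occurs, with the conditional
probability shown:
$$
\begin{array}{c|cccc}
\mbox{\rm event} & \ A=2k+1\ &\ \omega_{2k+2}=\omega_0\ &\ A=2k+2\ & D_{k+1}\\
\hline
\mbox{\rm probability} & h/n & q & gq &\ (n-2-g)\,q.
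\end{array}
$$
\end{lemma}

\begin{proof}
We condition on the whole of $G$, and on the distinct points
$\omega_0,\ldots,\omega_{2k+1}$. The only constraint this places on $H$ is that
it exchange $\omega_{2j-1}$ and $\omega_{2j}$, for $1\leq j\leq k$. On the
$n$-point set $U=\Omega\setminus\{\omega_1,\ldots,\omega_{2k}\}$, the map $H$ is
therefore a uniform involution with $h$ fixed points. Its law is unchanged by
relabelling $U$. Hence it fixes $\omega_{2k+1}$ with probability $h/n$, which is
the first event, and it sends $\omega_{2k+1}$ to each of the other $n-1$ points
of $U$ with probability $q$.

Since $G$ exchanges $\omega_0,\ldots,\omega_{2k+1}$ in pairs, these $n-1$ points
are $\omega_0$, the $g$ fixed points of $G$, and $n-2-g$ unvisited points which
$G$ pairs among themselves. The three kinds of point give the remaining three
events, in that order.
\end{proof}

By lemma \ref{lemma:Cycles}, the cycle of $\omega$ is asymmetric precisely when
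$D_k$ and the second event occur for some $k$, which is then unique. Likewise,
$A$ is even and positive precisely when $D_k$ and the third event occur for some
$k$. (We regard $\infty$ as neither even nor odd.) For every $k$, the third
event is $g$ times as likely as the second. Since $\PP(A=0)=g/N$, we obtain the
first of the identities
\begin{equation}\label{eq:Even}
\PP(A\mbox{ is even})=\frac{g}{N}+g\alpha\hskip 40pt
\PP(B\mbox{ is even})=\frac{h}{N}+h\alpha.
\end{equation}
The second follows by interchanging $G$ and $H$, which does not alter
$\alpha=\PP(A=B=\infty)$. In particular $(g+h)\alpha\leq 2$, so that
$\alpha\to 0$ under (\ref{eq:gh}).

The third lemma is the only asymptotic estimate that we need.

\begin{lemma}\label{lemma:Tail}
Assume (\ref{eq:gh}), and let $k=k(N)$ be non-negative integers such that
$2k/z\to x<\infty$. Then $\PP(A>2k)\to e^{-x}$.
\end{lemma}

\begin{proof}
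The event $D_k$ implies $A>2k$, and by lemma \ref{lemma:Cycles} the converse
holds on a symmetric cycle. So $\PP(A>2k)$ and $\PP(D_k)$ differ by at most
$\alpha$, which tends to zero. As $k,g,h$ are all $o(N)$, lemma \ref{lemma:Step}
gives, for large $N$,
$$
\PP(D_k)=\left(1-\frac{g}{N}\right)\prod_{j=0}^{k-1}
\left(1-\frac{h}{N-2j}\right)\left(1-\frac{g+1}{N-2j-1}\right).
$$
The denominators are asymptotic to $N$, uniformly in $j$. Hence the fractions
tend to zero uniformly, and their sum is
$$
\frac{g}{N}+(1+o(1))\,\frac{k(g+h+1)}{N}=o(1)+(1+o(1))\,\frac{2k}{z}\to x.
$$
Because $\ln(1-u)\sim -u$ as $u\to 0$, the product tends to $e^{-x}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:Distribution}]
Let $i,j\geq 0$ be integers. The inequalities $A>2i$ and $B\geq 2j$ together say
that there is no pause in the sequence $\omega_{-2j},\ldots,\omega_{2i+1}$. This
sequence is the beginning of the forward walk of $L^{-j}(\omega)$, so they are
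equivalent to $A(L^{-j}(\omega))>2i+2j$. For every $G$ and $H$, the point
$L^{-j}(\omega)$ is uniformly distributed, since $L$ is a permutation. Therefore
\begin{equation}\label{eq:Shift}
\PP(A>2i,\ B\geq 2j)=\PP(A>2i+2j).
\end{equation}
Now fix real numbers $a,b\geq 0$. Rounding $az$ and $bz$ up, and then down, to
even integers, we place $\PP(A>az,\ B\geq bz)$ between two probabilities of the
form (\ref{eq:Shift}). As $z\to\infty$, lemma \ref{lemma:Tail} applies to both
with $x=a+b$, whence
$$
\PP(A>az,\ B\geq bz)\to e^{-a}\,e^{-b}.
$$
Thus $(A/z,B/z)$ converges in distribution to a pair $(X,Y)$ of independent
exponential variables of mean 1. Outside an event of probability $\alpha\to 0$
we have $T=A+B+1$, so $T/z$ converges in distribution to $X+Y$. The distribution
function of $X+Y$ is
$$
\int_0^x e^{-s}\bigl(1-e^{-(x-s)}\bigr)\,ds=1-e^{-x}(1+x)=\cR(x).
$$
It is continuous, and both assertions follow.
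\end{proof}

It remains to find the rate at which $\alpha$ decays. For this we return to the
identities (\ref{eq:Even}).

\begin{theorem}\label{theorem:Asymmetric}
For all admissible $N,g,h$ we have
$$
1-\frac{g+h}{N}\ \leq\ (g+h+1)\,\alpha\ \leq\ 1.
$$
In particular, if (\ref{eq:gh}) holds, then $\alpha\sim 1/(g+h)$.
\end{theorem}

\begin{proof}
The backward walk of $G(\omega)$ is $\omega_1,\omega_2,\ldots$, so
$A(\omega)=1+B(G(\omega))$ unless $G(\omega)=\omega$, in which case
$A(\omega)=0$. Hence $A(\omega)$ is odd if and only if $B(G(\omega))$ is even
and $G(\omega)\neq\omega$. For every $G$ and $H$ the point $G(\omega)$ is
uniformly distributed, and so
$$
\PP(A\mbox{ is odd})=\PP(B\mbox{ is even})-\varepsilon
\hskip 30pt\mbox{with}\quad 0\leq\varepsilon\leq g/N.
$$
As $A$ is infinite, even or odd, (\ref{eq:Even}) gives
$$
1=\alpha+\PP(A\mbox{ is even})+\PP(A\mbox{ is odd})
 =(g+h+1)\,\alpha+\frac{g+h}{N}-\varepsilon,
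$$
from which both inequalities follow.
\end{proof}

This completes the proof of theorem A.

\section{Concluding remarks}\label{section:Remarks}

We have traced the distribution (\ref{eq:R}) to two facts: the time needed to
reach a fixed point is asymptotically exponential, and a permutation preserves
the uniform measure. We add two comments.

\vspace{5pt}
\noindent{\bf (1)}
Only the first of these facts depends on the involutions being random. Consider
any given sequence of pairs $(G,H)$ with $z\to\infty$, such as the reductions of
a H\'enon map modulo primes, and let $\omega$ alone be random. Suppose that the
conclusion of lemma \ref{lemma:Tail} holds for every $x$. Since
$\alpha\leq\PP(A>2k)$ for all $k$, we have $\alpha\to 0$, and the proof of
theorem \ref{theorem:Distribution} applies unchanged. So for an individual map
the law (\ref{eq:R}) would follow from an exponential law for $A$. We do not
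prove the latter for any algebraic map.

\vspace{5pt}
\noindent{\bf (2)}
The enumeration in \cite{RV09} is also used there to study the relative weight
of odd and even periods, and the number of cycles sharing a given period
(theorem B of that paper). These questions lie outside theorem A, and we have
not considered them.

\end{document}
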